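\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\KI}{KI}
\DeclareMathOperator{\codim}{codim}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrem}[thm]{Remark}

\begin{document}
\title{Invariant densities of random piecewise linear systems from their jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random piecewise linear interval maps that expand on average, Kalle and Maggioni constructed an invariant function from each vector in the null space of an explicit matrix. We give a short elementary proof of their theorem by following the jumps of this function. A dimension count then shows that the construction yields every invariant density, even if some of the maps are not expanding. Two of the five original assumptions are not needed, and a third can be dropped once the rows of the matrix are normalised.
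\end{abstract}

\maketitle

\section{Introduction}
Absolutely continuous invariant measures of expanding interval maps are usually found as fixed points of the Perron-Frobenius operator, following Lasota and Yorke \cite{LY}. Pelikan \cite{Pe}, Morita \cite{Mor} and later Inoue \cite{In} carried this method over to random systems, where expansion is only required on average. Their arguments rest on compactness and do not give a formula for the density.

\vskip .2cm
For piecewise linear maps formulas do exist. Gel'fond \cite{Ge} and Parry \cite{Pa} wrote the invariant density of the $\beta$-transformation as a series of indicator functions along the orbit of $1$. Kopf \cite{Ko} and G\'ora \cite{Go} treated general piecewise linear maps, where several such series are combined and the coefficients solve a finite linear system. Densities of random $\beta$-transformations were computed by Kempton \cite{Ke} and Suzuki \cite{Su1,Su2}.

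\vskip .2cm
Kalle and Maggioni \cite{KM} extended Kopf's construction to countable random systems that expand on average. Their main result, \cite[Theorem 4.1]{KM}, says that each non-zero vector $\gamma$ in the null space of a \emph{fundamental matrix} $M$ gives an explicit non-zero invariant function $h_\gamma$. They also show that such a vector exists and that, if every map is expanding, all invariant functions arise in this way. Their proof of invariance applies the Perron-Frobenius operator to each series separately. This creates several families of correction terms, which are then cancelled by means of digit expansions and orthogonality relations. We are not aware of another proof in this generality.

\vskip .2cm
In this article we give a proof in which no correction terms appear. We record the jumps of $h_\gamma$ in an atomic measure and split this measure into one piece for each interval of the partition. The $n$-th equation of the system $M\gamma=0$ says precisely that the $n$-th piece has total mass zero. On such a piece the Perron-Frobenius operator just moves the atoms along the branches, and adding up the pieces gives the invariance. This proves Theorem~\ref{t:main}, which contains the main result of \cite{KM}. In Theorem~\ref{t:all} we deduce from the same identity that the null space is non-trivial and accounts for all invariant functions, without assuming that each map is expanding. We use no result from \cite{KM}, no Lasota-Yorke inequality and no prior knowledge that an invariant density exists.

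\vskip .2cm
Several of the ideas have a history. Evaluating the operator on indicator functions of intervals goes back to \cite{Pa}, and is also the basis of \cite{KM,Su2}. Baladi \cite{Ba} studied the jump part of the invariant density of a unimodal map, and Ding, Peng and Sun \cite[Proposition 2.1]{DPS} characterise the jumps of Parry's density for $x\mapsto\beta x+\alpha \pmod 1$ by a linear equation of the same kind as \eqref{q:nu} below. Differentiating a transfer operator and reducing it to a matrix built from critical orbits belongs to the kneading theory of Milnor and Thurston \cite{MT}; see in particular Mori \cite{Mo} and Baladi and Ruelle \cite{BR}. The averaging step in Section~\ref{s:all} is taken from the mean ergodic theorem \cite{Yo}. What we add is the reading of the rows of $M$ as masses of pieces, and the short proofs that result from it.

\vskip .2cm
Section~\ref{s:prelim} fixes the setting. In Section~\ref{s:matrix} we recall the definitions of $M$ and $h_\gamma$ and express both through one measure. Theorem~\ref{t:main} is proved in Section~\ref{s:main} and Theorem~\ref{t:all} in Section~\ref{s:all}. The last section has two examples, one of which answers a question raised in \cite{KM}.

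\section{Preliminaries}\label{s:prelim}
Fix $\Omega\subseteq\mathbb N$, maps $T_j:[0,1]\to[0,1]$ and numbers $p_j>0$, $j\in\Omega$, with $\sum_j p_j=1$. At each step the \emph{random system} $T$ applies $T_j$ with probability $p_j$. We label our assumptions as in \cite{KM}.

\vskip .2cm
\noindent{\bf (A1)} There are points $0=z_0<\dots<z_N=1$ and a partition of $[0,1]$ into intervals $I_1,\dots,I_N$, where $I_n$ has endpoints $z_{n-1}$ and $z_n$, such that each $T_j$ agrees on $I_n$ with a map $T_{n,j}(x)=k_{n,j}x+d_{n,j}$, $k_{n,j}\ne0$.

\vskip .2cm
\noindent An interior point $z_n$ may belong to either of the adjacent intervals. We regard $T_{n,j}$ as a map from the closure $\bar I_n$ to $[0,1]$, and we put
\[ w_{n,j}=\frac{p_j}{k_{n,j}},\qquad S_n=\sum_{j\in\Omega}w_{n,j}. \]

\noindent{\bf (A2)} There is a $\rho<1$ with $\sum_{j}|w_{n,j}|\le\rho$ for all $n$.

\vskip .2cm
\noindent{\bf (A5)} $S_n\neq0$ for all $n$.

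\vskip .2cm
\noindent Assumptions (A1) and (A2) are in force throughout, and (A5) is mentioned where it is used. In \cite{KM} it is further assumed that the numbers $(1-S_n)^{-1}\sum_jw_{n,j}d_{n,j}$ are not all equal (A3) and that each $T_j$ maps $\{0,1\}$ into $\{0,1\}$ (A4). We need neither.

\vskip .2cm
Let $L^1$ be the space of real Lebesgue integrable functions on $[0,1]$. The \emph{Perron-Frobenius operator} of $T$ is
\[ Pf(x)=\sum_{j\in\Omega}p_j\sum_{y\in T_j^{-1}\{x\}}\frac{f(y)}{|T_j'(y)|}. \]
It is positive and preserves integrals, so it has norm $1$ on $L^1$. We call $h\in L^1$ \emph{invariant} if $Ph=h$. The invariant probability densities are exactly the densities of the absolutely continuous probability measures $\mu$ with $\mu=\sum_jp_j\,\mu\circ T_j^{-1}$.

\vskip .2cm
Let $e_y$ be the unit point mass at $y$. We write $X$ for the Banach space of signed measures $\nu=\sum_y\nu\{y\}\,e_y$ on $[0,1]$ with $\|\nu\|=\sum_y|\nu\{y\}|<\infty$, and we call $\nu([0,1])$ the \emph{mass} of $\nu$. Define a bounded operator $F:X\to L^1$ by
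\[ F\nu(x)=\nu((x,1]),\qquad\text{so that}\qquad Fe_y=\one_{[0,y)}. \]
The function $F\nu$ is right-continuous and drops by $\nu\{y\}$ at each $y>0$. Therefore
\begin{equation}\label{q:inj}
\text{if $\nu$ has mass zero and $F\nu=0$ a.e., then $\nu=0$.}
\end{equation}

\section{The homogeneous system in terms of jumps}\label{s:matrix}
We first recall the objects of \cite{KM}. For a word $\omega=\omega_1\cdots\omega_t\in\Omega^t$ let $T_\omega=T_{\omega_t}\circ\dots\circ T_{\omega_1}$ and $\omega_1^s=\omega_1\cdots\omega_s$. The empty word acts as the identity and has weight $\delta_\omega(y,0)=1$. The weights of longer words are given by
\begin{equation}\label{q:delta}
\delta_{\omega j}(y,t+1)=\delta_\omega(y,t)\,w_{n,j}\qquad\text{if }T_\omega(y)\in I_n.
\end{equation}
By (A2) we have $\sum_{\omega\in\Omega^t}|\delta_\omega(y,t)|\le\rho^t$, so all series below converge absolutely. Set
\[ \KI_n(y)=\sum_{t\ge1}\sum_{\omega\in\Omega^t}\delta_\omega(y,t)\one_{I_n}(T_{\omega_1^{t-1}}(y)),\qquad
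L_y=\sum_{t\ge0}\sum_{\omega\in\Omega^t}\delta_\omega(y,t)\one_{[0,T_\omega(y))}, \]
and for $1\le i\le N-1$ let $a_{i,j}=T_{i,j}(z_i)$ and $b_{i,j}=T_{i+1,j}(z_i)$.

\begin{defn}
The \emph{fundamental matrix} $M=(\mu_{n,i})$ is the $N\times(N-1)$ matrix with entries
\[ \mu_{n,i}=S_n(\one_{n=i}-\one_{n=i+1})+\sum_{j\in\Omega}\big[w_{i,j}\KI_n(a_{i,j})-w_{i+1,j}\KI_n(b_{i,j})\big]. \]
For $\gamma\in\mathbb R^{N-1}$ put
\[ h_\gamma=\sum_{i=1}^{N-1}\gamma_i\sum_{j\in\Omega}\big[w_{i,j}L_{a_{i,j}}-w_{i+1,j}L_{b_{i,j}}\big]. \]
\end{defn}

We always use the convention $\gamma_0=\gamma_N=0$. For $\eta\in X$ carried by $\bar I_n$, and for arbitrary $\nu\in X$, let
\[ Q_n\eta=\sum_{j\in\Omega}w_{n,j}\,\eta\circ T_{n,j}^{-1},\qquad Q\nu=\sum_{n=1}^NQ_n(\nu|_{I_n}). \]
Thus $Q_ne_y=\sum_jw_{n,j}e_{T_{n,j}(y)}$. By (A2), $\|Q\|\le\rho$, so $1-Q$ has the bounded inverse $G=\sum_{t\ge0}Q^t$. Define
\[ \sigma_\gamma=\sum_{i=1}^{N-1}\gamma_i\,(Q_ie_{z_i}-Q_{i+1}e_{z_i}),\qquad\nu_\gamma=G\sigma_\gamma. \]
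In other words, $\nu_\gamma$ is the unique solution in $X$ of
\begin{equation}\label{q:nu}
\nu=Q\nu+\sigma_\gamma.
\end{equation}

\begin{lem}\label{l:dict}
For all $\gamma\in\mathbb R^{N-1}$ and $1\le n\le N$,
\[ h_\gamma=F\nu_\gamma\qquad\text{and}\qquad(M\gamma)_n=S_n\big(\nu_\gamma(I_n)+\gamma_n-\gamma_{n-1}\big). \]
\end{lem}

\begin{proof}
By \eqref{q:delta}, $Q^te_y=\sum_{\omega\in\Omega^t}\delta_\omega(y,t)e_{T_\omega(y)}$. Hence $L_y=FGe_y$, and summing over the last letter of $\omega$ in $\KI_n(y)$ gives $\KI_n(y)=S_n\,(Ge_y)(I_n)$. Insert these in the definitions of $h_\gamma$ and $M$, and note that $\sigma_\gamma=\sum_i\gamma_i\sum_j[w_{i,j}e_{a_{i,j}}-w_{i+1,j}e_{b_{i,j}}]$.
\end{proof}

Let $\widetilde M$ be the matrix obtained by omitting the factors $S_n$, that is,
\[ (\widetilde M\gamma)_n=\nu_\gamma(I_n)+\gamma_n-\gamma_{n-1}. \]
Under (A5) the matrices $M$ and $\widetilde M$ have the same null space. This is our only use of (A5).

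\section{Invariant densities from the null space}\label{s:main}
The first assertion of the following theorem is \cite[Theorem 4.1]{KM}, without (A3) and (A4).

\begin{thm}\label{t:main}
Let $T$ satisfy (A1), (A2) and (A5). If $M\gamma=0$ and $\gamma\ne0$, then $h_\gamma$ is invariant and $h_\gamma\neq0$ in $L^1$. The same holds without (A5) if $M$ is replaced by $\widetilde M$.
\end{thm}

Call a pair $(\nu,\gamma)\in X\times\mathbb R^{N-1}$ \emph{balanced} if each of the $N$ \emph{pieces}
\[ \eta_n=\nu|_{I_n}+\gamma_ne_{z_n}-\gamma_{n-1}e_{z_{n-1}} \]
has mass zero. So $\widetilde M\gamma=0$ means exactly that $(\nu_\gamma,\gamma)$ is balanced.

\begin{lem}\label{l:key}
If $(\nu,\gamma)$ is balanced, then $\nu$ and $Q\nu+\sigma_\gamma$ have mass zero, and
\[ PF\nu=F(Q\nu+\sigma_\gamma). \]
\end{lem}

\begin{proof}
For $u\le v$ in $\bar I_n$ we have, almost everywhere,
\[ P\one_{[u,v)}=\sum_{j\in\Omega}|w_{n,j}|\,\one_{T_{n,j}([u,v))}=\sum_{j\in\Omega}w_{n,j}\big(\one_{[0,T_{n,j}(v))}-\one_{[0,T_{n,j}(u))}\big), \]
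because on a decreasing branch both $w_{n,j}$ and the difference in brackets change sign. This says that $PF(e_v-e_u)=FQ_n(e_v-e_u)$. The piece $\eta_n$ is carried by $\bar I_n$ and has mass zero, so it equals the norm convergent sum $\sum_v\eta_n\{v\}(e_v-e_{z_{n-1}})$. Hence $PF\eta_n=FQ_n\eta_n$. Now sum over $n$ and use
\[ \sum_{n=1}^N\eta_n=\nu,\qquad\sum_{n=1}^NQ_n\eta_n=Q\nu+\sigma_\gamma. \]
Both sums have mass zero, since $Q_n$ multiplies mass by $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In both cases $(\nu_\gamma,\gamma)$ is balanced. By Lemma~\ref{l:dict}, Lemma~\ref{l:key} and \eqref{q:nu},
\[ Ph_\gamma=PF\nu_\gamma=F(Q\nu_\gamma+\sigma_\gamma)=F\nu_\gamma=h_\gamma. \]
If $h_\gamma=0$ a.e., then $\nu_\gamma=0$ by \eqref{q:inj}. Balance then gives $\gamma_n=\gamma_{n-1}$ for all $n$, so $\gamma=0$.
\end{proof}

\begin{nrem}
If $h$ is invariant, then $|h|\le P|h|$ and both sides have the same integral, so $|h|$ is invariant. Thus $|h_\gamma|/\|h_\gamma\|_1$ is an invariant probability density.
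\end{nrem}

\begin{nrem}
For a balanced pair, $F\eta_n$ vanishes outside $\bar I_n$, so $F\eta_n=\one_{I_n}F\nu$ a.e. The pieces therefore describe the restrictions of $h_\gamma$ to the intervals $I_n$, and the terms with $\gamma$ supply the jumps that are created by restricting.
\end{nrem}

\section{All invariant densities}\label{s:all}
The next theorem contains \cite[Lemma 3.4 and Theorem 5.3]{KM}. The latter requires $|k_{n,j}|>1$ for all $n$ and $j$, as well as (A3) and (A4).

\begin{thm}\label{t:all}
Let $T$ satisfy (A1), (A2) and (A5). Then the null space of $M$ is non-trivial, and $\gamma\mapsto h_\gamma$ is a linear isomorphism from it onto the space of all invariant functions in $L^1$. The same holds without (A5) if $M$ is replaced by $\widetilde M$.
\end{thm}

Let $d$ be the dimension of the null space of $\widetilde M$, and let $R$ be the closure of $(1-P)L^1$ in $L^1$.

\begin{lem}\label{l:codim}
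The codimension of $R$ in $L^1$ is at most $d$.
\end{lem}

\begin{proof}
For $\nu\in X$ put $\nu^\circ=\nu-\nu([0,1])e_0$ and $\gamma(\nu)_i=\nu(I_{i+1}\cup\dots\cup I_N)$, $1\le i\le N-1$. The pair $(\nu^\circ,\gamma(\nu))$ is balanced, and $F\nu^\circ=F\nu$. So by Lemma~\ref{l:key} the linear operator
\[ U\nu=Q\nu^\circ+\sigma_{\gamma(\nu)} \]
satisfies $PF=FU$, and $U\nu$ always has mass zero. If $U\nu=\nu$, then $\nu^\circ=\nu$, so $\nu$ solves \eqref{q:nu} with $\gamma=\gamma(\nu)$. Thus $\nu=\nu_\gamma$, and $\widetilde M\gamma=0$ by balance. This shows that $\dim\ker(1-U)\le d$.

Next, $1-U=(1-C)(1-Q)$, where $C=(U-Q)G$ has finite rank. The operator $1-C$ preserves the finite-dimensional space $CX$ and induces the identity on $X/CX$. Its kernel and cokernel are therefore those of its restriction to $CX$, and have equal dimension. Since $1-Q$ is bijective, $X=(1-U)X+W$ for a subspace $W$ with $\dim W=\dim\ker(1-U)\le d$. Applying $F$ gives
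\[ FX=(1-P)FX+FW\subseteq R+FW. \]
The left side contains all step functions, so it is dense in $L^1$. The right side is closed, as $FW$ has finite dimension. Hence $L^1=R+FW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
It suffices to treat $\widetilde M$. Every element of $R$ has integral zero, so $R\neq L^1$, and Lemma~\ref{l:codim} gives $d\ge1$.

Let $H$ be the space of invariant functions. The averages $\frac1m\sum_{t=0}^{m-1}P^t$ have norm at most $1$ and tend to $0$ at each element of $(1-P)L^1$, hence at each element of $R$. They fix each element of $H$. So $H\cap R=\{0\}$ and $\dim H\le\codim R\le d$. By Theorem~\ref{t:main} the linear map $\gamma\mapsto h_\gamma$ sends the $d$-dimensional null space injectively into $H$. It is therefore onto.
\end{proof}

\begin{nrem}
The space $H$ depends only on $P$. So the set of functions produced by the construction does not change if the partition is refined or if a point $z_n$ is moved to the adjacent interval; compare \cite[Proposition 5.1 and Lemma 5.2]{KM}.
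\end{nrem}

\section{Examples}
\subsection{Tent maps}
Let $T_j(x)=k_j\min\{x,1-x\}$ with $0<k_j\le2$ and $\sum_jp_j/k_j<1$. Here $N=2$, so the non-trivial null space in Theorem~\ref{t:all} is all of $\mathbb R$. Hence $T$ has exactly one invariant probability density, and it is a multiple of
\[ \sum_{j\in\Omega}\frac{2p_j}{k_j}L_{k_j/2}. \]
This formula appears in \cite[Section 6.1]{KM}, where uniqueness is obtained if all $k_j>1$ or if the family is finite.

\subsection{A system without (A5)}
At the end of \cite[Section 7]{KM} it is suggested that the results there remain true without (A5). We have seen that they do for $\widetilde M$. For $M$ itself they can fail. Take $\Omega=\{0,1\}$, $p_0=p_1=\frac12$,
\[ T_0(x)=\begin{cases}3x,&x\in I_1=[0,\frac13),\\ 2x-\frac23,&x\in I_2=[\frac13,\frac23],\\ 3x-2,&x\in I_3=(\frac23,1],\end{cases}\qquad T_1=1-T_0. \]
Both maps are expanding and (A1)--(A4) hold, the three numbers in (A3) being $-\frac16$, $-\frac7{12}$ and $-\frac56$. All $S_n$ vanish, so $M=0$. With $\xi=e_1-e_0$ and $\zeta=e_{2/3}-e_{1/3}$ we find
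\[ Q\xi=\tfrac13\xi,\qquad Q\zeta=\tfrac14(\xi+\zeta),\qquad\sigma_\gamma=\big(\tfrac5{12}\gamma_1+\tfrac16\gamma_2\big)\xi+\tfrac14\gamma_2\,\zeta. \]
Solving \eqref{q:nu} gives $\nu_\gamma=\frac18(5\gamma_1+3\gamma_2)\xi+\frac13\gamma_2\zeta$, and thus
\[ h_\gamma=\tfrac18(5\gamma_1+3\gamma_2)+\tfrac13\gamma_2\one_{I_2}\ \text{ a.e.},\qquad\widetilde M\gamma=(\gamma_1-\gamma_2)\big(\tfrac38,-1,\tfrac58\big)^{\intercal}. \]
By Theorem~\ref{t:all} the only invariant probability density is $\frac9{10}(1+\frac13\one_{I_2})$. The vector $\gamma=(1,0)^\intercal$ solves $M\gamma=0$, but $h_\gamma=\frac58$ is not invariant.

\end{document}
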